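\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[margin=2.75cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\nn}{\mathbf n}
\newcommand{\ur}{u_{\mathrm{reg}}}
\newcommand{\Rh}{\mathcal R_h}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\tn}[1]{\big[\!\!\big[\,#1\,\big]\!\!\big]}

\begin{document}
\title[Fictitious domain splitting for freely moving rigid bodies]{The Order of Convergence of Fictitious Domain Splitting Schemes for Rigid Bodies Moving Freely in a Navier--Stokes Fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\footnotesize
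\textsc{Abstract.} We prove error bounds for fully discrete fictitious domain splitting schemes for rigid bodies that move freely in an incompressible Navier--Stokes fluid in two or three dimensions. These schemes advance the flow on a fixed mesh of the whole container, and then restore rigidity with a distributed Lagrange multiplier. The classical scheme is formally of first order in the time step $\tau$. We show that its order is exactly $1/2$ on meshes with $h\lesssim\tau^{2/3}$. The velocity and the trajectories converge at the rate $\tau^{1/2}$, and a matching lower bound for the velocity holds for every smooth solution that exerts shear stress on a body. The cause is a numerical slip of length $\sqrt{\nu\tau}$. We then show that the incremental scheme, which carries the previous multiplier along with the bodies, converges with order one when $h\lesssim\tau^{4/3}$. The bodies have general smooth shapes, are at least as dense as the fluid, and do not collide.
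\end{quote}

\section{Introduction}
Particle-resolved simulations of sedimentation, fluidization and suspension flow commonly use a fixed grid. In the fictitious domain method of Glowinski, Pan, Hesla, Joseph and P\'eriaux \cite{G99,G01}, the particles are filled with fluid, and a Lagrange multiplier forces this fluid to move rigidly. The method is cheap because of operator splitting: the flow solver does not see the rigidity constraint, which is imposed afterwards by a projection. The rigid projection method \cite{P00} and the direct-forcing fictitious domain method \cite{YS} have the same structure.

The underlying problem is the following. A container $\Omega\subset\R^d$, $d\in\{2,3\}$, holds a fluid of density one and viscosity $\nu>0$. It also holds finitely many rigid bodies, which occupy an unknown set $S(t)$. The velocity $u$ and the pressure $p$ satisfy
\begin{equation}\label{eq:NS}\tag{NSR}
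\begin{cases}
\partial_tu+(u\cdot\nabla)u-\nu\Delta u+\nabla p=f,\quad \dv u=0&\text{in }\Omega\setminus\overline{S(t)},\\
u=\text{the velocity of the bodies}&\text{in }\overline{S(t)},\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
and the bodies obey Newton's laws \eqref{eq:Newton}.

Error estimates for this problem are available for two-dimensional methods that solve for the fluid and the body together \cite{SSTT,LT}. For a penalization method in three dimensions, Bost, Cottet and Maitre \cite{BCM} proved that a subsequence converges to a weak solution, without a rate. The fictitious domain scheme is a Lie splitting and is usually described as first order; see \cite{G01} and, recently, \cite{PH}. There are reasons to doubt this order. Split direct forcing can be viewed as a penalty method whose parameter is the time step \cite{KBGD}. For fixed obstacles, penalization produces a boundary layer and an error of the size of the square root of the parameter \cite{ABF,CF,HVB}. The length $\sqrt{\nu\tau}$ also governs the errors observed for the smoothed profile method \cite{LMK}. To our knowledge, however, no rate of convergence has been proved for these splitting schemes with freely moving bodies.

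We determine the order of the classical scheme, and we prove that the incremental scheme of Yu and Shao \cite{YS} has order one. There are two difficulties. The exact multiplier contains a surface measure, so the splitting error cannot be estimated by Taylor expansion. Moreover, the computed bodies are displaced from the exact ones by a distance that may be as large as the numerical boundary layer is thick.

Several tools come from earlier work. Numerical boundary layers were used for pressure projection methods by E and Liu \cite{EL}. The exponential layer of the classical scheme is that of the penalty method \cite{CF}. Our discrete energy is the analogue of the one for incremental pressure correction \cite{GMS}. Moving one solution onto the geometry of another is familiar from uniqueness proofs \cite{GS}. We also lift the previous time level to the new domain \cite{DE} and use a Ritz--Stokes projection that ignores the pressure \cite{dF}; these two devices are combined for flows on evolving surfaces in \cite{EM}.

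\subsection{Main Results}
Let $\theta=0$ denote the classical scheme and $\theta=1$ the incremental one. We write $u^n$, $X^n$ and $\xi^n$ for the computed velocity, body positions and body velocities. The following results hold on any time interval on which the exact solution is smooth and free of contact.
\begin{itemize}
\item Put $\eps=\tau^{1/2}$ if $\theta=0$, and $\eps=\tau$ if $\theta=1$. For $h\lesssim\eps$ we prove in Theorem~\ref{thm:main} that
\[
\max_n\big(\|u^n-u(t_n)\|_{L^2(\Omega)}+|X^n-X(t_n)|+|\xi^n-\xi(t_n)|\big)\le C\big(\eps+h^{3/2}/\eps\big).
\]
For $\theta=0$, incompressibility may be split off as well, as in \cite{G99}. No inf-sup condition between the velocity and multiplier spaces is needed.
\item For $\theta=0$ and $h\lesssim\tau^{2/3}$, the computed fluid slips along the bodies with slip length $\sqrt{\nu\tau}$. Its $L^2(0,T;L^2)$ error is at least $c\tau^{1/2}$ unless the shear stress on the bodies vanishes identically (Theorem~\ref{thm:lower}). An example shows that the order $1/2$ is also sharp for the motion of the bodies (Theorem~\ref{thm:disc}).
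\item For $\theta=1$ and $h\lesssim\tau^{4/3}$, the bound above is $O(\tau)$. The improvement comes from a thinner layer, of width $O(\tau)$, whose profile solves $\partial_t\partial_z^2W=W$ (Lemma~\ref{lem:profile}).
\end{itemize}

\subsection{Outline}
Section~\ref{sec:cont} introduces rigid motions and decomposes the exact solution. The schemes and their stability are treated in Section~\ref{sec:scheme}. We construct the boundary layer in Section~\ref{sec:layer}, prove the upper bounds in Section~\ref{sec:err}, and prove the lower bounds in Section~\ref{sec:lower}. The profile equation is solved in the appendix.

\section{The continuous problem}\label{sec:cont}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm, with a subscript when the domain needs to be indicated. The norm $\|\cdot\|_{-1}$ is dual to $\|\nabla\cdot\|$ on $H^1_0(\Omega)^d$.

\subsection{Rigid motions}
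The reference bodies $B_1,\dots,B_J\subset\R^d$ are bounded domains with smooth connected boundaries, centroid $0$ and constant densities $\rho_i\ge1$. We denote by $B$, $\partial B$ and $B^c$ the disjoint unions of the $B_i$, of their boundaries and of their exteriors. The normal $\nn$ points out of the bodies. A \emph{body field} is a family $\psi=(\psi_i)$ of vector fields on $\R^d$ supported in a fixed ball. Integrals of body fields are summed over $i$, and fields on $B$ are extended by zero.

A \emph{configuration} $X$ consists of maps $X_i(y)=x_i+O_iy$ with $O_i\in SO(d)$. The Euclidean distance between the parameters of two configurations is written $|X-Y|$. We call $X$ \emph{admissible} if the sets $X_i(\overline{B_i})$ are disjoint subsets of $\Omega$, and we put $S(X)=\bigcup_iX_i(B_i)$. The pushforward and the pullback are
\[
X_*\psi=\sum_iO_i\,\psi_i\circ X_i^{-1},\qquad X^*\phi=(O_i^T\phi\circ X_i)_i .
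\]

A \emph{rigid velocity} is a family $\eta=(a_i,A_i)$ of vectors and skew matrices. A path $X(t)$ has velocity $\eta$ if $\dot x_i=a_i$ and $\dot O_i=O_iA_i$. On the space $Z$ of rigid velocities we define
\[
\eta_X=(O_i^Ta_i+A_iy)_i,\qquad L_X\eta=X_*(\eta_X|_B),\qquad
\langle\eta,\eta'\rangle=\sum_i\Big(|B_i|\,a_i\cdot a_i'+\int_{B_i}A_iy\cdot A_i'y\,dy\Big).
\]
For admissible $X$, the maps $X_*:L^2(B)^d\to L^2(\Omega)^d$ and $L_X:Z\to L^2(\Omega)^d$ are isometries. The adjoint of $L_X$ is denoted by $L_X^T$. The operator $K$ multiplies the $i$-th component of $\eta$ by $\rho_i-1$, and $|\eta|_K^2=\langle K\eta,\eta\rangle$.

The gyroscopic term is a bilinear map $\gamma:Z\times Z\to Z$, acting body by body, such that
\[
\langle\gamma(\eta,\eta),\eta'\rangle=\sum_i\int_{B_i}A_i^2y\cdot A_i'y\,dy,\qquad\langle K\gamma(\eta,\eta'),\eta'\rangle=0 .
\]
One choice is $\langle\gamma(\eta,\eta'),\eta''\rangle=\sum_i\int_{B_i}A_iA_i'y\cdot A_i''y\,dy$. For $d=2$, and for balls, one may take $\gamma=0$.

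\begin{lemma}[Transport formula]\label{lem:transport}
If the path $Y(t)$ has velocity $\eta=(a,A)$, and $\psi$ is a body field in $C^1(L^2)\cap C(H^1)$, then
\begin{equation}\label{eq:transport}
\tfrac{d}{dt}Y_*\psi=Y_*\mathcal D_Y\psi,\qquad\mathcal D_Y\psi:=\partial_t\psi+A\psi-(\eta_Y\cdot\nabla)\psi .
\end{equation}
For any configurations $X,Y$ and any time-independent body field $\psi$,
\begin{equation}\label{eq:shift}
\|X_*\psi-Y_*\psi\|\le C|X-Y|\,\|\psi\|_{H^1},\qquad\|X_*\psi-Y_*\psi\|_{-1}\le C|X-Y|\,\|\psi\|.
\end{equation}
\end{lemma}
\begin{proof}
Formula \eqref{eq:transport} is the chain rule. To obtain \eqref{eq:shift}, integrate it along a path from $Y$ to $X$ of length at most $C|X-Y|$. For the second bound, use $\dv\eta_Y=0$ to move the derivative onto the test function, and conclude by density.
\end{proof}

\subsection{Variational formulation}
Let $X(t)$ be the exact configuration, $\xi(t)$ its velocity and $S(t)=S(X(t))$. Thus $u=L_X\xi$ on $S(t)$. With $\mathbb T=\nu(\nabla u+\nabla u^T)-pI$ and an external load $b(t)\in Z$, Newton's laws read
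\begin{equation}\label{eq:Newton}
\langle(I+K)(\dot\xi+\gamma(\xi,\xi)),\eta\rangle=\int_{\partial S(t)}\mathbb T\nn\cdot L_X\eta+(f,L_X\eta)+\langle b,\eta\rangle\qquad\forall\eta\in Z .
\end{equation}
Gravity $\mathbf g$ corresponds to $f=\mathbf g$ and $b=K(\mathbf g,0)$.

\begin{assumption}[Regularity]\label{ass}
The configuration $X(t)$ is admissible for all $t\in[0,T]$. The functions $X$, $b$ and $f$ are smooth, and $u$, $p$ are smooth on the closure of the space-time fluid domain.
\end{assumption}

Only finitely many derivatives enter the proofs. Away from the bodies, and in particular at corners of $\partial\Omega$, we use only $u\in C(H^2)\cap C^2(L^2)$ and $p\in C(H^1)$. We extend $p$ smoothly into the bodies.

Let $s=(s_i)$ be the signed distance to $\partial B$, positive inside. Fix $r>0$ so small that $s$ is smooth on $\{|s|\le4r\}$, and that the sets $X_i(t)(\{s_i\ge-4r\})$ are disjoint subsets of $\Omega$ for every $t$. The \emph{shear rate} on the bodies is
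\[
G:=\partial_\nn(X^*u-\xi_X)\quad\text{on }[0,T]\times\partial B,
\]
where the derivative is taken from the fluid side. The field $X^*u-\xi_X$ is divergence free and vanishes on $\partial B$, so its gradient there is $G\otimes\nn$ and has trace zero. Hence
\begin{equation}\label{eq:traction}
G\cdot\nn=0,\qquad\mathbb T\nn=\nu X_*G-p\nn .
\end{equation}
We extend $G$ constantly along normals, and multiply it by a cut-off that equals one for $|s|\le r$ and is supported in $\{|s|<2r\}$. Then $G\cdot\nabla s=0$ everywhere.

The next lemma attaches the kink of $u$ to the bodies, so that it can later be moved with them.

\begin{lemma}[Decomposition]\label{lem:dec}
We have $u=\ur+X_*v$ with the following properties.
\begin{itemize}
\item The field $\ur$ is smooth, divergence free and zero on $\partial\Omega$. On $X_i(t)(\{s_i>-r\})$ it equals the affine extension of the velocity of body $i$.
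\item The body field $v$ is continuous, divergence free and smooth on $[0,T]\times\overline{B^c}$. It vanishes on $B$ and on $\{s\le-3r\}$.
\end{itemize}
Let $F=-\nu\Delta v$ on $B^c$ and $F=0$ on $B$. There is a smooth field $\ell$ on $[0,T]\times\overline B$ such that
\begin{align}
\nu(\nabla v,\nabla\psi)&=(F,\psi)-\nu(G,\psi)_{\partial B}&&\forall\psi\in H^1,\label{eq:v}\\
\partial_tu+(u\cdot\nabla)u-\nu\Delta\ur+\nabla p-f&=X_*(\ell-F)&&\text{a.e.\ in }\Omega,\label{eq:exF}\\
\langle K(\dot\xi+\gamma(\xi,\xi))-b,\eta\rangle&=\nu(G,\eta_X)_{\partial B}-(\ell,\eta_X)_B&&\forall\eta\in Z.\label{eq:exB}
\end{align}
\end{lemma}
\begin{proof}
Let $v^\circ=X^*u-\xi_X$. Take a cut-off $\chi_i$ that equals one on $\{s_i\ge-2r\}$ and is supported in $\{s_i>-3r\}$. The function $\nabla\chi_i\cdot v_i^\circ=\dv(\chi_iv_i^\circ)$ is smooth, has mean zero, and is compactly supported in the connected shell $\{-3r<s_i<-r\}$. The Bogovski\u\i\ operator $\mathcal B_i$ of this shell is a linear right inverse of the divergence on such functions. It preserves $C_c^\infty$ and is bounded from $H_0^k$ to $H_0^{k+1}$ for every $k$ \cite[Section III.3]{Ga}. Therefore
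\[
v_i=\chi_iv_i^\circ-\mathcal B_i(\nabla\chi_i\cdot v_i^\circ),\qquad\ur=u-X_*v
\]
have the listed properties, and \eqref{eq:v} is Green's formula on $B^c$.

Put $\ell=X^*(\partial_tu+(u\cdot\nabla)u+\nabla p-f)$ on $B$. Then \eqref{eq:exF} holds in $S(t)$ by definition, and in the fluid by \eqref{eq:NS}. The acceleration of the material point $y$ is $\dot a+O(\dot A+A^2)y$, so
\[
(\ell,\eta_X)_B=\langle\dot\xi+\gamma(\xi,\xi),\eta\rangle+\int_{\partial S(t)}p\,\nn\cdot L_X\eta-(f,L_X\eta).
\]
Together with \eqref{eq:Newton} and \eqref{eq:traction}, this gives \eqref{eq:exB}.
\end{proof}

\section{The fully discrete schemes}\label{sec:scheme}
\subsection{Finite element spaces}
We treat two settings at once.

If $h>0$, then $\Omega$ is a convex polygon or polyhedron with a quasi-uniform simplicial mesh of size $h$. The pair $V_h\times Q_h\subset H_0^1(\Omega)^d\times H^1(\Omega)$ is an inf-sup stable Stokes pair of fixed degree that contains the continuous piecewise linear functions. The MINI and Taylor--Hood elements are examples. The multiplier space $M_h\subset L^2(B)^d$ is a finite-dimensional space of bounded functions that contains the rigid fields of each body. Its $L^2$ projection $\Pi$ is assumed to satisfy
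\begin{equation}\label{eq:Pi}
\|\psi-\Pi\psi\|_B\le Ch^k\|\psi\|_{H^k(B)},\qquad k=1,2 .
\end{equation}
One may take the restrictions to $B$ of piecewise linear functions on grids of size at most $h$ attached to the bodies.

If $h=0$, then $\Omega$ is a smooth bounded domain, $V_h=H^1_0(\Omega)^d$, $Q_h=H^1(\Omega)$ and $M_h=L^2(B)^d$. This is the semi-discretization in time.

Let $P$ be the $L^2$ projection onto $H_h=\{\phi\in L^2(\Omega)^d:(\phi,\nabla q)=0\ \forall q\in Q_h\}$. The fluid step uses one of the spaces
\[
\widetilde V_h=V_h\cap H_h\quad(\text{\emph{coupled} pressure}),\qquad\widetilde V_h=V_h\quad(\text{\emph{split} pressure}).
\]
We set $c(a;\phi,\phi')=\frac12((a\cdot\nabla)\phi,\phi')-\frac12((a\cdot\nabla)\phi',\phi)$.

\subsection{The schemes}
Let $\tau=T/N$ and $t_n=n\tau$. We consider $\theta=0$ with either choice of $\widetilde V_h$, and $\theta=1$ with coupled pressure. Put
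\begin{equation}\label{eq:eps}
\eps=\tau^{(1+\theta)/2},\qquad\delta=\sqrt\nu\,\eps,\qquad\eps_h=\eps+h^{3/2}/\eps .
\end{equation}
We fix a constant $C_0$. The schemes start from $u^0=u(0)$, $X^0=X(0)$ and $\xi^0=\xi(0)$. For $\theta=1$ we also need $\lambda^0\in M_h$, and we require that
\begin{equation}\label{eq:init}
\big\|\lambda^0+\nu\delta^{-1}\Pi\big(e^{-s/\delta}G(0)\big)\big\|_B\le C_0 .
\end{equation}
This spreads the shear stress of the initial velocity over a thin layer. For a start from rest one can take $\lambda^0=0$. For $n\ge1$ we perform three steps.

\smallskip\noindent\textbf{Step 1 (move the bodies).} With $\xi^{n-1}=(a_i^{n-1},A_i^{n-1})$, set
\[
x_i^n=x_i^{n-1}+\tau a_i^{n-1},\qquad O_i^n=O_i^{n-1}\exp(\tau A_i^{n-1}).
\]
The scheme stops if $X^n$ is not admissible. We abbreviate $S^n=S(X^n)$ and $L_n=L_{X^n}$.

\smallskip\noindent\textbf{Step 2 (advance the fluid).} Find $\tilde u^n\in\widetilde V_h$ such that, for all $\phi\in\widetilde V_h$,
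\begin{equation}\label{eq:S2}
(\tilde u^n-Pu^{n-1},\phi)+\tau c(Pu^{n-1};\tilde u^n,\phi)+\nu\tau(\nabla\tilde u^n,\nabla\phi)=\tau(f(t_n)+\theta X^n_*\lambda^{n-1},\phi).
\end{equation}

\noindent\textbf{Step 3 (restore rigidity).} Find $u^n\in L^2(\Omega)^d$, $\xi^n\in Z$ and $\lambda^n\in M_h$ such that
\begin{align}
u^n-\tilde u^n&=\tau X^n_*(\lambda^n-\theta\lambda^{n-1}),\label{eq:S3a}\\
K\big(\xi^n-\xi^{n-1}+\tau\gamma(\xi^{n-1},\xi^n)\big)&=\tau b(t_n)-\tau L_n^TX^n_*\lambda^n,\label{eq:S3b}\\
(u^n-L_n\xi^n,X^n_*\mu)&=0\qquad\forall\mu\in M_h.\label{eq:S3c}
\end{align}

\begin{remark}
With $\theta=0$ and split pressure, we have the three stages of \cite{G99}: incompressibility, advection--diffusion and rigidity. If moreover $K=0$ and $b=0$, Step 3 is the rigid projection of \cite{P00}. The choice $\theta=1$ is the splitting of \cite{YS}. Implementations differ in the position update, in the pairing used for the multiplier, and in whether $u^n$ is mapped back to $V_h$. We analyze the version above, with exact integration.
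\end{remark}

\subsection{Well-posedness}
The following inequality gives both stability and the error bounds.

\begin{lemma}[One-step inequality]\label{lem:step}
Let $X$ be admissible. Suppose that $e^-,e,m\in L^2(\Omega)^d$, $\tilde e\in H^1_0(\Omega)^d$, $\zeta^-,\zeta\in Z$, $\mu\in M_h$ and $\mathcal F_1,\mathcal F_2\in\R$ satisfy
\begin{gather*}
(\tilde e-Pe^-,\tilde e)+\nu\tau\|\nabla\tilde e\|^2=(m,\tilde e)+\mathcal F_1,\qquad
\langle K(\zeta-\zeta^-),\zeta\rangle=-\tau(\mu,\zeta_X)_B+\mathcal F_2,\\
e-\tau X_*\mu=\tilde e-m,\qquad(e-L_X\zeta,X_*\mu)=0 .
\end{gather*}
Then
\[
\|e\|^2+|\zeta|_K^2+\tau^2\|\mu\|_B^2+\|\tilde e-Pe^-\|^2+2\nu\tau\|\nabla\tilde e\|^2\le\|e^-\|^2+|\zeta^-|_K^2+\|m\|^2+2\mathcal F_1+2\mathcal F_2 .
\]
\end{lemma}
\begin{proof}
The first two hypotheses give
\begin{gather*}
\|\tilde e\|^2-2(m,\tilde e)+\|\tilde e-Pe^-\|^2+2\nu\tau\|\nabla\tilde e\|^2=\|Pe^-\|^2+2\mathcal F_1,\\
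|\zeta|_K^2+2\tau(\mu,\zeta_X)_B\le|\zeta^-|_K^2+2\mathcal F_2 .
\end{gather*}
Squaring the third and using the fourth, we find
\[
\|e\|^2-2\tau(\mu,\zeta_X)_B+\tau^2\|\mu\|_B^2=\|\tilde e\|^2-2(m,\tilde e)+\|m\|^2 .
\]
Add these three relations and use $\|Pe^-\|\le\|e^-\|$.
\end{proof}

\begin{lemma}[Stability]\label{lem:stab}
As long as $X^n$ is admissible, the scheme has a unique solution for all $\tau$ and $h$, and
\begin{multline}\label{eq:stab}
\|u^n\|^2+|\xi^n|_K^2+\tau^2\|\lambda^n\|_B^2+2\nu\tau\|\nabla\tilde u^n\|^2\\
\le\|u^{n-1}\|^2+|\xi^{n-1}|_K^2+\theta\tau^2\|\lambda^{n-1}\|_B^2+2\tau(f(t_n),\tilde u^n)+2\tau\langle b(t_n),\xi^n\rangle .
\end{multline}
\end{lemma}
\begin{proof}
Step 2 is uniquely solvable by the Lax--Milgram lemma. When $h=0$, the continuity of $c$ needs a comment. In that case $u^{n-1}\in L^6$, because it is rigid on $S^{n-1}$ and agrees with an $H^1$ function elsewhere. The Helmholtz projection of a smooth bounded domain is bounded on $L^6$ \cite{FM}, so $Pu^{n-1}\in L^6$.

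Since $M_h$ contains the rigid fields, \eqref{eq:S3c} implies $L_n^Tu^n=\xi^n$. Step 3 is therefore equivalent to \eqref{eq:S3a} together with
\begin{gather*}
\xi^n+K\big(\xi^n-\xi^{n-1}+\tau\gamma(\xi^{n-1},\xi^n)\big)=\tau b(t_n)+L_n^T(\tilde u^n-\theta\tau X_*^n\lambda^{n-1}),\\
\tau\lambda^n=\theta\tau\lambda^{n-1}+\Pi(X^n)^*(L_n\xi^n-\tilde u^n).
\end{gather*}
The first equation is a coercive linear system for $\xi^n$, and the second is explicit. Finally, \eqref{eq:stab} is Lemma~\ref{lem:step} with $m=\theta\tau X^n_*\lambda^{n-1}$.
\end{proof}

\section{The numerical boundary layer}\label{sec:layer}
From now on, the constants $c,C>0$ may depend on the exact solution, the data, $T$, $C_0$ and the constants of the finite element spaces. They do not depend on $\tau$, $h$ or $n$. We assume $\tau\le1$ and use the weights
\[
\alpha_n=\tau+\int_{t_{n-1}}^{t_n}t^{-1/2}\,dt,\qquad\sum_{n=1}^N\alpha_n=T+2\sqrt T .
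\]

By \eqref{eq:v}--\eqref{eq:exB}, the exact multiplier consists of $\ell$ and the surface force $-\nu G$. We now replace the surface force by a volume force that the scheme can sustain. The profile of this force is given by the next lemma, which is proved in the appendix.

\begin{lemma}[Profiles]\label{lem:profile}
There is a linear map that assigns to each $g\in C^2[0,T]$ a function $W(t,z)$ on $[0,T]\times[0,\infty)$ with
\[
\partial_z^2W=W\ \ \text{if }\theta=0,\qquad\partial_t\partial_z^2W=W\ \ \text{if }\theta=1,\qquad
-\partial_zW(t,0)=g(t),\qquad W(0,z)=g(0)e^{-z}.
\]
The functions $\partial_z^jW$, $0\le j\le3$, are continuous. There is a fixed $\beta\in L^1(0,\infty)\cap L^\infty(0,\infty)$ such that, whenever $\|g\|_{C^2}\le1$,
\begin{equation}\label{eq:Wb}
|W|+\Big|\int_0^zW\,dz'\Big|\le C,\qquad|\partial_tW|\le Ct^{-1/2},\qquad\sum_{j=1}^3|\partial_z^jW|\le\beta(z).
\end{equation}
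\end{lemma}

Apply this map to each component of $G(\cdot,y)$, and call the result $W(t,y,z)$. By linearity, $W\cdot\nabla s=0$, and \eqref{eq:Wb} holds up to a constant for each $y$-derivative of $W$. For $z<0$ put $W(t,y,z)=W(t,y,0)$. With $\Psi=\int_0^zW\,dz'$, define
\begin{equation}\label{eq:w}
w=\delta^2\dv\big[(\Psi\otimes\nabla s-\nabla s\otimes\Psi)(t,y,s(y)/\delta)\big],\qquad
\Lambda=-\frac\nu\delta\,\partial_z^2W(t,y,s(y)/\delta)\ \ \text{on }B,
\end{equation}
where the divergence acts on the second index. Both fields are supported in $\{|s|<2r\}$. We write $w^{\rm in}$ and $w^{\rm out}$ for the restrictions of $w$ to $B$ and $B^c$, extended by zero.

\begin{lemma}[Corrector]\label{lem:corr}
The fields $w$ and $w^{\rm out}$ are divergence free in the sense of distributions. On $\partial B$ we have $w=\delta W(t,y,0)$, which equals $\delta G$ if $\theta=0$. Uniformly in $t$,
\begin{equation}\label{eq:wsize}
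\begin{gathered}
\|w\|_{L^\infty}+\|w\|_{H^2(B^c)}\le C\eps,\qquad\|\nabla w\|_{L^\infty}\le C,\qquad\|\nabla w\|_B\le C\eps^{1/2},\\
\|w\|_{H^2(B)}\le C\eps^{-1/2},\qquad\|\Lambda\|_{H^1(B)}\le C\eps^{-3/2}.
\end{gathered}
\end{equation}
For all $\psi\in H^1$, all $\eta\in Z$ and every configuration $Y$,
\begin{align}
|\nu(\nabla w,\nabla\psi)-\nu(G,\psi)_{\partial B}-(\Lambda,\psi)_B|&\le C\eps\|\psi\|_{H^1},\label{eq:wF}\\
|\nu(G,\eta_Y)_{\partial B}+(\Lambda,\eta_Y)_B|&\le C\eps|\eta|.\label{eq:wB}
\end{align}
Finally,
\begin{align}
\|w^{\rm out}(t_n)-w^{\rm out}(t_{n-1})\|&\le C\alpha_n\eps,\label{eq:wt}\\
\|w^{\rm in}(t_n)+\tau(\Lambda(t_n)-\theta\Lambda(t_{n-1}))\|_B&\le C(\eps^2+\theta\alpha_n\eps).\label{eq:wsplit}
\end{align}
\end{lemma}
\begin{proof}
The matrix in \eqref{eq:w} is skew and of class $C^1$, so $\dv w=0$. Since $|\nabla s|=1$ and $W\cdot\nabla s=0$, the chain rule gives
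\begin{equation}\label{eq:wexp}
w=\big[\delta W+\delta^2\dv_y(\Psi\otimes\nabla s-\nabla s\otimes\Psi)\big]_{z=s/\delta}.
\end{equation}
The second term vanishes at $z=0$. Thus $w$ is tangential on $\partial B$, and $w^{\rm out}$ is divergence free.

On $B^c$ we have $\delta^2\Psi=\delta sW(t,y,0)$. Hence $w/\delta$ is smooth in $y$ there and does not depend on $\delta$. This gives the bounds on $B^c$ and, by \eqref{eq:Wb}, also \eqref{eq:wt}. On $B$, \eqref{eq:wexp} and \eqref{eq:Wb} give
\[
|w-\delta W|\le C\delta^2,\qquad|\nabla w-\partial_zW\otimes\nabla s|\le C\delta,\qquad|\nabla^2w|\le C(1+\beta/\delta),\qquad|\Lambda|+|\nabla\Lambda|\le C\beta/\delta^2,
\]
where $\beta=\beta(s/\delta)$. The coarea formula and the trace inequality on the level sets of $s$ imply
\begin{equation}\label{eq:layer}
\int_{\{0<s<2r\}}\beta(s/\delta)|\psi|\,dy\le C\delta\|\psi\|_{H^1(B)} .
\end{equation}
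Taking $|\psi|=1$ and using that $\beta$ is bounded, we obtain the rest of \eqref{eq:wsize}.

Next we integrate by parts in the direction $\nabla s$. On $\partial B$ we have $\nabla s=-\nn$ and $\partial_zW=-G$. Therefore
\[
\nu\int_B\partial_zW\cdot(\nabla s\cdot\nabla)\psi=\nu(G,\psi)_{\partial B}+(\Lambda,\psi)_B-\nu\int_B\big(\Delta s\,\partial_zW+(\nabla s\cdot\nabla_y)\partial_zW\big)\cdot\psi .
\]
By \eqref{eq:layer}, the last integral is bounded by $C\delta\|\psi\|_{H^1(B)}$. The left-hand side differs from $\nu(\nabla w,\nabla\psi)$ by at most $C\delta\|\nabla\psi\|$, which proves \eqref{eq:wF}. For $\psi=\eta_Y$ the left-hand side is itself bounded by $C\delta|\eta|$, which proves \eqref{eq:wB}.

If $\theta=0$, then $\nu\tau=\delta^2$ and $\tau\Lambda=-\delta W$. If $\theta=1$, then $\nu\tau^2=\delta^2$ and
\[
\tau(\Lambda(t_n)-\Lambda(t_{n-1}))=-\frac\delta\tau\int_{t_{n-1}}^{t_n}W\,dt=-\delta W(t_n)+O(\delta\alpha_n).
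\]
In both cases \eqref{eq:wsplit} follows from $|w-\delta W|\le C\delta^2$.
\end{proof}

\section{Error Analysis}\label{sec:err}
Throughout this section, Assumption~\ref{ass} holds, $h\le C_0\eps$, and $\tau$ is sufficiently small. In particular $\eps_h\le C\eps^{1/2}$ is small.

\subsection{Comparison functions on the computed geometry}
Choose $r_0>0$ such that $|Y-X(t)|\le r_0$ implies $|Y_i(y)-X_i(t)(y)|<r$ on $\{s_i\ge-4r\}$. Every such $Y$ is admissible. Put
\[
g_n=|X^n-X(t_n)|,\qquad D_n=g_{n-1}+|\xi^{n-1}-\xi(t_{n-1})|+\tau .
\]
In Lemmas~\ref{lem:time}--\ref{lem:cons} we fix $n$, and we assume that the scheme is defined up to step $n-1$ with
\begin{equation}\label{eq:H}
D_n\le r_0/2 .
\end{equation}
This hypothesis is removed by induction in Lemma~\ref{lem:rem}.

We attach $v$ and $w$ to the computed bodies, and define
\begin{gather*}
U^n=\ur(t_n)+X^n_*v(t_n),\qquad\tilde U^n=U^n+X^n_*w(t_n),\qquad\hat U^n=U^n+X^n_*w^{\rm out}(t_n),\\
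\hat\lambda^n=\Pi(\ell+\Lambda)(t_n).
\end{gather*}
We also put $\hat\xi^n=\Xi(t_n,X^n)$. Here $\Xi(t,Y)\in Z$ describes, in the configuration $Y$, the same affine velocity fields that $\xi(t)$ describes in $X(t)$. The map $\Xi$ is smooth, and $\Xi(t,X(t))=\xi(t)$.

Suppose that $g_n\le r_0$. Then the fields attached to different bodies have disjoint supports in $\Omega$. By Lemmas~\ref{lem:transport}, \ref{lem:dec} and \ref{lem:corr}, the field $\tilde U^n\in H_0^1(\Omega)^d$ is divergence free, and
\begin{equation}\label{eq:U}
P\hat U^n=\hat U^n,\qquad\hat U^n=U^n=L_n\hat\xi^n\ \text{ on }S^n,\qquad\|U^n-u(t_n)\|+|\hat\xi^n-\xi(t_n)|\le Cg_n .
\end{equation}
Thus $\hat U^n$ satisfies both discrete constraints exactly.

\begin{lemma}[Time differences]\label{lem:time}
We have $g_n\le g_{n-1}+C\tau D_n\le r_0$, and
\[
\|U^n-U^{n-1}-\tau\partial_tu(t_n)\|_{-1}+|\hat\xi^n-\hat\xi^{n-1}-\tau\dot\xi(t_n)|\le C\tau D_n .
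\]
\end{lemma}
\begin{proof}
Let $Y(t)$, $t_{n-1}\le t\le t_n$, be the path from $X^{n-1}$ to $X^n$ with constant velocity $\xi^{n-1}$. By \eqref{eq:H} this velocity is bounded, so $|Y-X|+|\dot Y-\dot X|\le CD_n$. This proves the bound for $g_n$. It also gives $|\frac d{dt}(\Xi(t,Y)-\Xi(t,X))|\le CD_n$, which proves the bound for $\hat\xi$.

By \eqref{eq:transport},
\[
U^n-U^{n-1}=u(t_n)-u(t_{n-1})+\int_{t_{n-1}}^{t_n}\big[Y_*(\mathcal D_Yv-\mathcal D_Xv)+(Y_*-X_*)\mathcal D_Xv\big]dt .
\]
The integrand is bounded in $H^{-1}$ by $CD_n$, because of \eqref{eq:shift}. Moreover $\partial_tu=\partial_t\ur+X_*\mathcal D_Xv$, and $t\mapsto\mathcal D_Xv$ is Lipschitz with values in $L^2$. By \eqref{eq:shift} again, $\partial_tu$ is Lipschitz with values in $H^{-1}$. Hence $\|u(t_n)-u(t_{n-1})-\tau\partial_tu(t_n)\|_{-1}\le C\tau^2$.
\end{proof}

Let $\Rh$ be the projection onto $\widetilde V_h$ that is orthogonal for $(\nabla\cdot,\nabla\cdot)$. For $h>0$ and divergence-free $\phi\in H_0^1(\Omega)^d$, we have the standard estimate
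\begin{equation}\label{eq:ritz0}
\|\phi-\Rh\phi\|+h\|\nabla(\phi-\Rh\phi)\|\le Ch\inf_{\phi_h\in V_h}\|\nabla(\phi-\phi_h)\|.
\end{equation}
It follows from the inf-sup condition and duality \cite[Chapter II]{GR}, since the Poisson and Stokes problems are $H^2$-regular on convex polygons and polyhedra \cite{Da}.

\begin{lemma}[Ritz projection]\label{lem:ritz}
We have
\[
\|\tilde U^n-\Rh\tilde U^n\|\le Ch^{3/2},\qquad\|\nabla(\tilde U^n-\Rh\tilde U^n)\|\le Ch^{1/2},\qquad\|\Rh\tilde U^n\|_{L^\infty}+\|\nabla\Rh\tilde U^n\|_{L^3}\le C .
\]
\end{lemma}
\begin{proof}
For $h=0$ we have $\Rh\tilde U^n=\tilde U^n$, and the claim follows from \eqref{eq:wsize}. Let $h>0$, and let $I_h$ be the piecewise linear nodal interpolant.

The field $X^n_*(v+w)$ is uniformly Lipschitz, and the elements that meet $\partial S^n$ have total volume at most $Ch$. On the union of the other elements, its $H^2$ norm is at most $C\eps^{-1/2}$. Since $\ur$ is bounded in $H^2$, we obtain
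\[
h^{-1}\|\tilde U^n-I_h\tilde U^n\|+\|\nabla(\tilde U^n-I_h\tilde U^n)\|\le C(h^{1/2}+h\eps^{-1/2})\le Ch^{1/2}.
\]
The first two bounds now follow from \eqref{eq:ritz0}. The interpolant $I_h\tilde U^n$ is bounded in $L^\infty\cap W^{1,3}$. By inverse inequalities, the norm of $(\Rh-I_h)\tilde U^n$ in this space is at most $C(h^{3/2-d/2}+h^{1/2-d/6})\le C$.
\end{proof}

\subsection{Error equations and consistency}
The discrete remainders are
\[
e^n=u^n-\hat U^n,\qquad\tilde e^n=\tilde u^n-\Rh\tilde U^n,\qquad\zeta^n=\xi^n-\hat\xi^n,\qquad\mu^n=\lambda^n-\hat\lambda^n .
\]
The consistency errors and the convection error are defined as follows, with $u$, $p$, $f$ and $b$ evaluated at $t_n$:
\begin{align*}
\sigma^n&=\hat U^n-\Rh\tilde U^n-\tau X^n_*(\hat\lambda^n-\theta\hat\lambda^{n-1}),\\
\Err_F^n(\phi)&=(\hat U^n-\hat U^{n-1},\phi)+\nu\tau(\nabla\tilde U^n,\nabla\phi)+\tau\big((u\cdot\nabla)u+\nabla p-f-X^n_*\hat\lambda^n,\phi\big),\\
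\Err_B^n&=K\big(\hat\xi^n-\hat\xi^{n-1}+\tau\gamma(\xi^{n-1},\hat\xi^n)\big)-\tau b+\tau L_n^TX^n_*\hat\lambda^n,\\
\mathcal C^n(\phi)&=c(Pu^{n-1};\tilde u^n,\phi)-c(u;u,\phi).
\end{align*}

\begin{lemma}[Error equations]\label{lem:eq}
Let $m^n=\theta\tau X^n_*\mu^{n-1}+\sigma^n$. For all $\phi\in\widetilde V_h$ and $\mu\in M_h$,
\begin{align}
(\tilde e^n-Pe^{n-1},\phi)+\nu\tau(\nabla\tilde e^n,\nabla\phi)&=(m^n,\phi)-\Err_F^n(\phi)-\tau\mathcal C^n(\phi)+\tau(\nabla p(t_n),\phi),\label{eq:E1}\\
K\big(\zeta^n-\zeta^{n-1}+\tau\gamma(\xi^{n-1},\zeta^n)\big)&=-\tau L_n^TX^n_*\mu^n-\Err_B^n,\label{eq:E2}\\
e^n-\tau X^n_*\mu^n&=\tilde e^n-m^n,\label{eq:E3}\\
(e^n-L_n\zeta^n,X^n_*\mu)&=0.\label{eq:E4}
\end{align}
In particular $\zeta^n=L_n^Te^n=L_n^T(u^n-U^n)$, and $|\zeta^n|\le\|e^n\|$.
\end{lemma}
\begin{proof}
Since $P\hat U^{n-1}=\hat U^{n-1}$, the definition of $\sigma^n$ gives
\[
\tilde u^n-Pu^{n-1}=(\tilde e^n-Pe^{n-1})+(\hat U^n-\hat U^{n-1})-\sigma^n-\tau X^n_*(\hat\lambda^n-\theta\hat\lambda^{n-1}).
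\]
Insert this into \eqref{eq:S2}. The definition of $\Rh$ and the identity $c(u;u,\phi)=((u\cdot\nabla)u,\phi)$ then yield \eqref{eq:E1}. The other equations follow by subtraction from \eqref{eq:S3b}, \eqref{eq:S3a} and \eqref{eq:S3c}, using \eqref{eq:U}. For the last assertion, take rigid $\mu$ in \eqref{eq:E4}.
\end{proof}

The Ritz error enters the time difference only through $\sigma^n$. We therefore never have to differentiate the Ritz projection of a moving kink in time.

\begin{lemma}[Consistency errors]\label{lem:cons}
We have $\|\sigma^n\|^2\le C\tau\eps_h^2$ if $\theta=0$, and $\|\sigma^n\|\le C\alpha_n\eps_h$ if $\theta=1$. Moreover, for all $\phi\in H_0^1(\Omega)^d$,
\begin{align*}
|\Err_F^n(\phi)|&\le C\tau(D_n+\eps_h)\|\nabla\phi\|+C\alpha_n\eps\|\phi\|,\\
|\Err_B^n|&\le C\tau(D_n+\eps),\\
|\mathcal C^n(\tilde e^n)|&\le C(\|e^{n-1}\|+D_n+\eps_h)\|\nabla\tilde e^n\|.
\end{align*}
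\end{lemma}
\begin{proof}
We use throughout that $g_n\le CD_n$.

\emph{The splitting error.} We have
\begin{multline*}
\sigma^n=(\tilde U^n-\Rh\tilde U^n)-X^n_*(I-\Pi)w^{\rm in}(t_n)-\tau X^n_*\Pi\big(\ell(t_n)-\theta\ell(t_{n-1})\big)\\
-X^n_*\Pi\big[w^{\rm in}(t_n)+\tau(\Lambda(t_n)-\theta\Lambda(t_{n-1}))\big].
\end{multline*}
The first two terms are $O(h^{3/2})$ in $L^2$, by Lemma~\ref{lem:ritz}, \eqref{eq:Pi} and \eqref{eq:wsize}. The third is $O(\tau^{1+\theta})=O(\eps^2)$, and the last is bounded by \eqref{eq:wsplit}. Hence $\|\sigma^n\|\le C(\eps\eps_h+\theta\alpha_n\eps)$, which implies both claims.

\emph{The fluid error.} Apply \eqref{eq:v} and \eqref{eq:wF} with $\psi=(X^n)^*\phi$. The surface terms cancel, and we find
\[
\nu(\nabla\tilde U^n,\nabla\phi)=\big(-\nu\Delta\ur+X^n_*(F+\Lambda),\phi\big)+O(\eps)\|\nabla\phi\|.
\]
Together with \eqref{eq:exF}, this gives
\begin{multline*}
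\Err_F^n(\phi)=(U^n-U^{n-1}-\tau\partial_tu(t_n),\phi)+\big(X^n_*w^{\rm out}(t_n)-X^{n-1}_*w^{\rm out}(t_{n-1}),\phi\big)\\
+\tau\big((X(t_n)_*-X^n_*)(\ell-F),\phi\big)+\tau\big((I-\Pi)(\ell+\Lambda),(I-\Pi)\psi\big)_B+O(\tau\eps)\|\nabla\phi\|.
\end{multline*}
The first and third terms are bounded by $C\tau D_n\|\nabla\phi\|$, by Lemma~\ref{lem:time} and \eqref{eq:shift}. The second is bounded by $C\alpha_n\eps\|\phi\|+C\tau\eps\|\nabla\phi\|$, by \eqref{eq:wt}, \eqref{eq:shift} and $|X^n-X^{n-1}|\le C\tau$. The fourth is bounded by $C\tau h^2\eps^{-3/2}\|\nabla\phi\|\le C\tau\eps_h\|\nabla\phi\|$.

\emph{The body error.} Since $\eta_{X^n}\in M_h$, estimate \eqref{eq:wB} yields
\[
\langle L_n^TX^n_*\hat\lambda^n,\eta\rangle=(\ell+\Lambda,\eta_{X^n})_B=(\ell,\eta_{X^n})_B-\nu(G,\eta_{X^n})_{\partial B}+O(\eps)|\eta|.
\]
Replacing $X^n$ by $X(t_n)$ on the right costs at most $Cg_n|\eta|$. The bound now follows from \eqref{eq:exB}, \eqref{eq:U} and Lemma~\ref{lem:time}.

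\emph{The convection error.} By skew-symmetry and $\dv u=0$,
\[
\mathcal C^n(\tilde e^n)=c(Pu^{n-1}-u;\Rh\tilde U^n,\tilde e^n)-\big((u\cdot\nabla)\tilde e^n,\Rh\tilde U^n-u\big).
\]
By H\"older's inequality and Lemma~\ref{lem:ritz}, this is bounded by
\[
C\big(\|Pu^{n-1}-u(t_n)\|+\|\Rh\tilde U^n-u(t_n)\|\big)\|\nabla\tilde e^n\|.
\]
It remains to write $Pu^{n-1}=Pe^{n-1}+\hat U^{n-1}$ and to use \eqref{eq:U}, \eqref{eq:wsize} and Lemma~\ref{lem:ritz}.
\end{proof}

\subsection{A priori error bounds}
Define
\[
E^n=\|e^n\|^2+|\zeta^n|_K^2+\theta\tau^2\|\mu^n\|_B^2+g_n^2 .
\]

\begin{lemma}[Discrete remainders]\label{lem:rem}
The scheme is defined and \eqref{eq:H} holds for all $n\le N$. Moreover,
\begin{equation}\label{eq:rem}
\max_{n\le N}E^n+\tau\sum_{n=1}^N\|\nabla\tilde e^n\|^2+(1-\theta)\tau^2\sum_{n=1}^N\|\mu^n\|_B^2\le C\eps_h^2 .
\end{equation}
\end{lemma}
\begin{proof}
Initially $g_0=0$, $\zeta^0=0$ and $e^0=-X^0_*w^{\rm out}(0)$. If $\theta=1$, then $\Lambda(0)=-\nu\delta^{-1}e^{-s/\delta}G(0)$, so \eqref{eq:init} gives $\|\mu^0\|_B\le C$. Hence $E^0\le C\eps^2$, and \eqref{eq:H} holds for $n=1$.

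Suppose that \eqref{eq:H} holds up to the index $n$. By Lemma~\ref{lem:time}, $X^n$ is admissible, so step $n$ is defined. By \eqref{eq:U},
\begin{equation}\label{eq:DE}
D_n^2\le C(E^{n-1}+\tau^2).
\end{equation}
Test \eqref{eq:E1} with $\tilde e^n$ and \eqref{eq:E2} with $\zeta^n$, and apply Lemma~\ref{lem:step}. With $j^n=\tilde e^n-Pe^{n-1}$, we obtain
\begin{multline*}
\|e^n\|^2+|\zeta^n|_K^2+\tau^2\|\mu^n\|_B^2+\|j^n\|^2+2\nu\tau\|\nabla\tilde e^n\|^2\le\|e^{n-1}\|^2+|\zeta^{n-1}|_K^2+\|m^n\|^2\\
+2|\Err_F^n(\tilde e^n)|+2\tau|\mathcal C^n(\tilde e^n)|+2|\Err_B^n|\,|\zeta^n|+2\tau|(\nabla p(t_n),\tilde e^n)|.
\end{multline*}
We estimate the terms on the right, writing $\Theta^n=\alpha_n(E^{n-1}+\eps_h^2)$.
\begin{itemize}
\item If $\theta=0$, then $m^n=\sigma^n$. If $\theta=1$, then $\|m^n\|^2\le(1+\alpha_n)\tau^2\|\mu^{n-1}\|_B^2+(1+\alpha_n^{-1})\|\sigma^n\|^2$. In both cases Lemma~\ref{lem:cons} gives
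\[
\|m^n\|^2\le\theta\tau^2\|\mu^{n-1}\|_B^2+C\Theta^n .
\]
\item We have $\|\tilde e^n\|\le\|e^{n-1}\|+\|j^n\|$ and $|\zeta^n|\le\|e^n\|$. By Lemma~\ref{lem:cons}, \eqref{eq:DE} and Young's inequality, the next three terms are together at most
\[
\tfrac12\nu\tau\|\nabla\tilde e^n\|^2+\tfrac12\|j^n\|^2+\tau\|e^n\|^2+C\Theta^n .
\]
\item Choose $q_h\in Q_h$ with $\|p(t_n)-q_h\|\le Ch$ and $\|\nabla q_h\|\le C$. Then
\[
(\nabla p(t_n),\tilde e^n)=-(p(t_n)-q_h,\dv\tilde e^n)+(\nabla q_h,j^n).
\]
The last term vanishes for coupled pressure. For split pressure we have $\theta=0$, so $\tau^2=\tau\eps^2$. In both cases
\[
2\tau|(\nabla p(t_n),\tilde e^n)|\le\tfrac12\nu\tau\|\nabla\tilde e^n\|^2+\tfrac12\|j^n\|^2+C\tau\eps^2 .
\]
\end{itemize}
Lemma~\ref{lem:time} and \eqref{eq:DE} also give $g_n^2\le g_{n-1}^2+C\Theta^n$. Altogether,
\begin{equation}\label{eq:rec}
(1-\tau)E^n+(1-\theta)\tau^2\|\mu^n\|_B^2+\nu\tau\|\nabla\tilde e^n\|^2\le(1+C\alpha_n)E^{n-1}+C\alpha_n\eps_h^2 .
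\end{equation}
The same inequality holds at all earlier steps. Since $\sum\alpha_n\le C$, the discrete Gr\"onwall lemma gives $E^n\le C\eps_h^2$ with $C$ independent of $n$. Hence $D_{n+1}\le C\eps_h\le r_0/2$ for small $\tau$, which closes the induction. Summing \eqref{eq:rec} proves \eqref{eq:rem}.
\end{proof}

\begin{theorem}[Error bounds]\label{thm:main}
Let Assumption~\ref{ass} hold, let $\eps$ and $\eps_h$ be given by \eqref{eq:eps}, and let $0\le h\le C_0\eps$. If $\theta=1$, assume \eqref{eq:init}. There is $\tau_0>0$ such that, for $\tau\le\tau_0$, the scheme is defined up to time $T$ and
\begin{gather*}
\max_{n\le N}\big(\|u^n-u(t_n)\|+|\xi^n-\xi(t_n)|+|X^n-X(t_n)|\big)\le C\eps_h,\\
\tau\sum_{n=1}^N\|\nabla(\tilde u^n-u(t_n))\|^2\le C\eps_h .
\end{gather*}
In particular, the first bound is $C\tau^{1/2}$ if $\theta=0$ and $h\le C_0\tau^{2/3}$. It is $C\tau$ if $\theta=1$ and $h\le C_0\tau^{4/3}$.
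\end{theorem}
\begin{proof}
The first bound follows from \eqref{eq:rem}, \eqref{eq:U} and $\|w\|\le C\eps$. For the second, write
\[
\tilde u^n-u(t_n)=\tilde e^n+(\Rh\tilde U^n-\tilde U^n)+X^n_*w+(X^n_*-X(t_n)_*)v .
\]
The first three terms are covered by \eqref{eq:rem}, Lemma~\ref{lem:ritz} and \eqref{eq:wsize}. The gradient of the last term is bounded on a strip of measure $Cg_n$ around $\partial S^n$, and is $O(g_n)$ elsewhere. Its squared $L^2$ norm is therefore at most $Cg_n\le C\eps_h$.
\end{proof}

\section{Lower bounds for the classical scheme}\label{sec:lower}
\subsection{Numerical slip}
For a real sequence $(q_n)$ we write $\tn{q_n}=(\tau\sum_{n=1}^Nq_n^2)^{1/2}$.

\begin{theorem}[Slip law and lower bound]\label{thm:lower}
Let Assumption~\ref{ass} hold, let $\theta=0$ with coupled or split pressure, and let $0\le h\le C_0\tau^{2/3}$. For $\tau\le\tau_0$,
\begin{gather}
\tn{\|\tilde u^n-L_n\xi^n-\sqrt{\nu\tau}\,X^n_*G(t_n)\|_{\partial S^n}}\le C(\tau^{3/4}+h),\label{eq:slip}\\
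\tn{\|u^n-u(t_n)\|}\ge c\,\tau^{1/2}\int_0^T\|G\|_{\partial B}^2\,dt-C\tau .\label{eq:low}
\end{gather}
Consequently, if $G\not\equiv0$, the velocity error has exact order $\tau^{1/2}$ in both $\ell^2(L^2)$ and $\ell^\infty(L^2)$.
\end{theorem}
\begin{proof}
We use the trace inequality
\begin{equation}\label{eq:trace}
\|\phi\|_{\partial S^n}^2\le C\|\phi\|_{\mathcal O}\|\phi\|_{H^1(\mathcal O)},\qquad\mathcal O=S^n\ \text{ or }\ \mathcal O=\Omega\setminus\overline{S^n}.
\end{equation}
Its constant is uniform, because the collars of $\partial S^n$ are rigid copies of fixed sets.

Under our hypotheses, $\eps_h\le C\tau^{1/2}$ and $\|\sigma^n\|\le C\tau$. By \eqref{eq:E3} and \eqref{eq:rem},
\[
\tn{\|\nabla\tilde e^n\|}+\max_n|\zeta^n|\le C\tau^{1/2},\qquad\tn{\|\tilde e^n-e^n\|}\le C\tau .
\]
On $B$, \eqref{eq:E4} gives
\[
(X^n)^*(\tilde e^n-L_n\zeta^n)=(I-\Pi)(X^n)^*\tilde e^n+\Pi(X^n)^*(\tilde e^n-e^n).
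\]
Hence $\tn{\|\tilde e^n-L_n\zeta^n\|_{S^n}}\le C(h\tau^{1/2}+\tau)\le C\tau$, and \eqref{eq:trace} yields
\begin{equation}\label{eq:tr2}
\tn{\|\tilde e^n-L_n\zeta^n\|_{\partial S^n}}\le C\tau^{3/4}.
\end{equation}
On $\partial S^n$ we have $\tilde U^n=L_n\hat\xi^n+\delta X^n_*G$, and so
\[
\tilde u^n-L_n\xi^n-\delta X^n_*G=(\tilde e^n-L_n\zeta^n)+(\Rh\tilde U^n-\tilde U^n).
\]
By Lemma~\ref{lem:ritz} and \eqref{eq:trace}, the trace of the last term has norm at most $Ch$. This proves \eqref{eq:slip}.

Next let $\mathcal A=\tn{\|u^n-U^n\|}$. Then $\mathcal A\le C\tau^{1/2}$, and Lemma~\ref{lem:eq} gives $\tn{|\zeta^n|}\le\mathcal A$. Consider $\phi^n=\tilde e^n+X^n_*w(t_n)$ on $\mathcal O=\Omega\setminus\overline{S^n}$. There $\tilde u^n=u^n$, so $\phi^n=u^n-U^n+\tilde U^n-\Rh\tilde U^n$. These two expressions for $\phi^n$ show that
\[
\tn{\|\phi^n\|_{H^1(\mathcal O)}}\le C\tau^{1/2},\qquad\tn{\|\phi^n\|_{\mathcal O}}\le\mathcal A+C\tau .
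\]
On $\partial S^n$ we have $\delta X^n_*G=\phi^n-L_n\zeta^n-(\tilde e^n-L_n\zeta^n)$. By \eqref{eq:trace} and \eqref{eq:tr2},
\begin{equation}\label{eq:A}
\nu\tau\tn{\|G(t_n)\|_{\partial B}}^2\le C\big(\tau^{1/2}(\mathcal A+\tau)+\mathcal A^2+\tau^{3/2}\big)\le C\tau^{1/2}(\mathcal A+\tau).
\end{equation}

It remains to compare $\mathcal A$ with the true error $\mathcal E=\tn{\|u^n-u(t_n)\|}$. By \eqref{eq:U} and $|\zeta^n|\le\|u^n-U^n\|$, we have $|\xi^n-\xi(t_n)|\le\|u^n-u(t_n)\|+Cg_n$. Lemma~\ref{lem:time} then gives
\[
g_n\le(1+C\tau)g_{n-1}+C\tau\big(\|u^{n-1}-u(t_{n-1})\|+\tau\big).
\]
Thus $\max_ng_n\le C(\mathcal E+\tau)$, and \eqref{eq:U} yields $\mathcal A\le C(\mathcal E+\tau)$. Insert this into \eqref{eq:A}. The Riemann sum on the left differs from the corresponding integral by $O(\tau)$, and \eqref{eq:low} follows.
\end{proof}

\subsection{Example: a rotating disc}
Let $d=2$, $\Omega=\{|x|<\sqrt2\}$, $f=0$ and $\gamma=0$. The single body is the unit disc, centred at the origin, with density $\rho\ge1$. Write $\varrho=|x|$ and $\mathbf e=x^\perp/\varrho$. For $\omega>0$, the field
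\[
u=\omega\varrho\,\mathbf e\quad(\varrho\le1),\qquad u=\omega(2/\varrho-\varrho)\,\mathbf e\quad(\varrho\ge1)
\]
is a steady solution when $b$ is the torque $8\pi\nu\omega$. Its shear rate is $G=-4\omega\mathbf e$.

\begin{theorem}[Lower bound for the body motion]\label{thm:disc}
Consider the scheme with $\theta=0$, coupled pressure, $h=0$ and $\tau\le1$. The computed angular velocity satisfies
\[
\omega^n-\omega\ge4\omega\sqrt{\nu\tau}\,(1-e^{-ct_n})\qquad\text{for all }n\ge0,
\]
where $c>0$ depends only on $\nu$ and $\rho$. Hence the errors in the angular velocity and in the angle at time $T$ both have exact order $\tau^{1/2}$.
\end{theorem}
\begin{proof}
By uniqueness, the computed velocities commute with rotations. Hence the centre stays at the origin. Since $\tilde u^n$ is divergence free, all computed velocities have the form $q(\varrho)\mathbf e$. On such fields $P$ is the identity and the form $c$ vanishes, so the scheme is an affine iteration.

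Let $I_1$ and $I_2$ be the modified Bessel functions, and put
\[
\omega_\star=\omega+4\omega\delta\,\frac{I_1(1/\delta)}{I_2(1/\delta)}\ge\omega+4\omega\delta .
\]
Set $u_\star=\tilde u_\star=u$ for $\varrho>1$. For $\varrho<1$ set
\[
u_\star=\omega_\star\varrho\,\mathbf e,\qquad\tau\lambda_\star=4\omega\delta\,\frac{I_1(\varrho/\delta)}{I_2(1/\delta)}\,\mathbf e,\qquad\tilde u_\star=u_\star-\tau\lambda_\star .
\]
The identity $(I_1(x)/x)'=I_2(x)/x$ shows that $\tilde u_\star$ is $C^1$ across $\varrho=1$. Bessel's equation and $\delta^2=\nu\tau$ then give $-\nu\Delta\tilde u_\star=\lambda_\star$ in $\Omega$. By $(x^2I_2)'=x^2I_1$, the torque of $\lambda_\star$ is $8\pi\nu\omega$. These fields are therefore a fixed point of the iteration.

The differences from the fixed point satisfy \eqref{eq:stab} with $f=0$ and $b=0$. For
\[
\mathsf E^n=\|u^n-u_\star\|^2+\tfrac\pi2(\rho-1)(\omega^n-\omega_\star)^2,
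\]
this reads
\[
\mathsf E^n+\tau^2\|\lambda^n-\lambda_\star\|_B^2+2\nu\tau\|\nabla(\tilde u^n-\tilde u_\star)\|^2\le\mathsf E^{n-1}.
\]
By \eqref{eq:S3a} and Poincar\'e's inequality,
\[
\mathsf E^n\le\rho\|u^n-u_\star\|^2\le C\big(\tau^2\|\lambda^n-\lambda_\star\|_B^2+\|\nabla(\tilde u^n-\tilde u_\star)\|^2\big).
\]
It follows that $\mathsf E^n\le e^{-2ct_n}\mathsf E^0$. Now $\mathsf E^n\ge\frac\pi2\rho(\omega^n-\omega_\star)^2$, with equality for $n=0$. Thus $|\omega^n-\omega_\star|\le e^{-ct_n}(\omega_\star-\omega)$, which gives the stated inequality. The error in the angle is $\tau\sum_{n<N}(\omega^n-\omega)$, and the matching upper bounds are in Theorem~\ref{thm:main}.
\end{proof}

\section{Summary and Outlook}
\textbf{Summary.} The classical fictitious domain splitting has to rebuild the whole shear force in every time step. This produces a slip length $\sqrt{\nu\tau}$ and limits the order to $1/2$. When the multiplier is carried along with the bodies, only the change in that force has to be produced, and the order is one.

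\textbf{Outlook.} The following questions are not settled here.
\begin{itemize}
\item Lemma~\ref{lem:step} uses $K\ge0$, so bodies lighter than the fluid are not covered. Our constants also degenerate as the bodies approach contact.
\item The incremental scheme is analyzed only with coupled pressure, and no pressure error is estimated.
\item We do not claim that the term $h^{3/2}/\eps$ is sharp. In particular, we do not know whether the incremental scheme has order one when $h\sim\tau$.
\end{itemize}

\appendix
\section{The profile equation}
\begin{proof}[Proof of Lemma~\ref{lem:profile}]
For $\theta=0$, take $W=g(t)e^{-z}$. For $\theta=1$, define
\[
\mathfrak m(\kappa)=\kappa^{-2}e^{-1/\kappa^2},\qquad k(x)=\frac2\pi\int_0^\infty\mathfrak m(\kappa)\cos(\kappa x)\,d\kappa,\qquad\Phi(t,z)=t^{-1/2}k(z\sqrt t).
\]

\emph{The function $k$.} The symbol $\mathfrak m$ is smooth and even on $\R$. For large $|\kappa|$ it is an analytic function of $(1+\kappa^2)^{-1}$. For each $j\ge1$ we can therefore write
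\[
\mathfrak m=\sum_{l=1}^jc_l(1+\kappa^2)^{-l}+\mathfrak m_j,\qquad c_1=1,
\]
where $\mathfrak m_j$ is smooth, and it and all its derivatives are $O(|\kappa|^{-2j-2})$. The cosine transform of $\mathfrak m_j$ is even and of class $C^{2j}$, and its derivatives up to that order decrease rapidly. On $x\ge0$, the transform of $(1+\kappa^2)^{-l}$ is a polynomial times $e^{-x}$, and it equals $e^{-x}$ for $l=1$.

Hence $k$ is smooth on $[0,\infty)$, and all its derivatives decrease rapidly. The case $j=1$ shows that $k'(0+)=-1$. Fourier inversion gives $\int_0^\infty k=\mathfrak m(0)=0$. Thus $k_1(x)=\int_0^xk$ is $O(x)$ at zero and decreases rapidly at infinity.

\emph{The kernel $\Phi$.} For $j\ge0$ we have $\partial_z^j\Phi=t^{(j-1)/2}k^{(j)}(z\sqrt t)$. Therefore
\begin{equation}\label{eq:Phi}
\partial_z\Phi(t,0)=-1,\qquad|\partial_z^j\Phi|\le Ct^{(j-1)/2},\qquad\int_0^\infty|\partial_z^j\Phi|\,dz\le Ct^{j/2-1}.
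\end{equation}
For every $z>0$ we also have
\begin{equation}\label{eq:Phi2}
\int_0^\infty\Big|\int_0^z\Phi(t,z')\,dz'\Big|\,dt=\int_0^\infty|k_1(z\sqrt t)|\,\frac{dt}t=2\int_0^\infty|k_1(x)|\,\frac{dx}x<\infty .
\end{equation}
By scaling, $\Phi(t,\cdot)$ is the cosine transform of $\kappa^{-2}e^{-t/\kappa^2}$. So $\partial_z^2\Phi$ is the transform of $-e^{-t/\kappa^2}$ in the sense of distributions. The transform of a constant is supported at $z=0$, and
\[
1-e^{-t/\kappa^2}=\int_0^t\kappa^{-2}e^{-t'/\kappa^2}\,dt' .
\]
Consequently,
\begin{equation}\label{eq:Phi3}
\partial_z^2\Phi(t,z)=\int_0^t\Phi(t',z)\,dt'\qquad\text{for }z>0 .
\end{equation}

\emph{The profile.} Put $H(t)=\dot g(t)-g(0)e^t$ and
\[
W(t,z)=g(0)e^{t-z}+\int_0^t\Phi(t',z)H(t-t')\,dt' .
\]
Then $W(0,z)=g(0)e^{-z}$, and \eqref{eq:Phi3} gives $\partial_t\partial_z^2W=W$. By \eqref{eq:Phi},
\[
-\partial_zW(t,0)=g(0)e^t+\int_0^tH\,dt'=g(t).
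\]
The continuity assertions and the bound for $W$ follow from \eqref{eq:Phi}. The bound for $\int_0^zW$ follows from \eqref{eq:Phi2}. Next,
\[
\partial_tW=g(0)e^{t-z}+\Phi(t,z)H(0)+\int_0^t\Phi(t',z)\dot H(t-t')\,dt'=O(t^{-1/2}).
\]
Finally, we may take
\[
\beta(z)=C\Big(e^{-z}+\sum_{j=1}^3\int_0^T|\partial_z^j\Phi(t,z)|\,dt\Big),
\]
which belongs to $L^1\cap L^\infty$ by \eqref{eq:Phi}.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ABF} P. Angot, C.-H. Bruneau and P. Fabrie, \emph{A penalization method to take into account obstacles in incompressible viscous flows}, Numer. Math. 81 (1999).
\bibitem{BCM} C. Bost, G.-H. Cottet and E. Maitre, \emph{Convergence analysis of a penalization method for the three-dimensional motion of a rigid body in an incompressible viscous fluid}, SIAM J. Numer. Anal. 48 (2010); see also arXiv:0901.1958.
\bibitem{CF} G. Carbou and P. Fabrie, \emph{Boundary layer for a penalization method for viscous incompressible flow}, Adv. Differential Equations 8 (2003).
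\bibitem{Da} M. Dauge, \emph{Stationary Stokes and Navier--Stokes systems on two- or three-dimensional domains with corners. I}, SIAM J. Math. Anal. 20 (1989).
\bibitem{dF} J. de Frutos, B. Garc\'ia-Archilla, V. John and J. Novo, \emph{Grad-div stabilization for the evolutionary Oseen problem with inf-sup stable finite elements}, J. Sci. Comput. 66 (2016).
\bibitem{DE} G. Dziuk and C. M. Elliott, \emph{A fully discrete evolving surface finite element method}, SIAM J. Numer. Anal. 50 (2012).
\bibitem{EL} W. E and J.-G. Liu, \emph{Projection method I: convergence and numerical boundary layers}, SIAM J. Numer. Anal. 32 (1995).
\bibitem{EM} C. M. Elliott and A. Mavrakis, \emph{A fully discrete surface finite element method for the Navier--Stokes equations on evolving surfaces with prescribed normal velocity}, arXiv:2512.11737 (2025).
\bibitem{FM} D. Fujiwara and H. Morimoto, \emph{An $L_r$-theorem of the Helmholtz decomposition of vector fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 24 (1977).
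\bibitem{Ga} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations}, 2nd ed., Springer, 2011.
\bibitem{GR} V. Girault and P.-A. Raviart, \emph{Finite Element Methods for Navier--Stokes Equations}, Springer, 1986.
\bibitem{GS} O. Glass and F. Sueur, \emph{Uniqueness results for weak solutions of two-dimensional fluid--solid systems}, Arch. Ration. Mech. Anal. 218 (2015).
\bibitem{G99} R. Glowinski, T.-W. Pan, T. I. Hesla and D. D. Joseph, \emph{A distributed Lagrange multiplier/fictitious domain method for particulate flows}, Int. J. Multiphase Flow 25 (1999).
\bibitem{G01} R. Glowinski, T.-W. Pan, T. I. Hesla, D. D. Joseph and J. P\'eriaux, \emph{A fictitious domain approach to the direct numerical simulation of incompressible viscous flow past moving rigid bodies: application to particulate flow}, J. Comput. Phys. 169 (2001).
\bibitem{GMS} J.-L. Guermond, P. Minev and J. Shen, \emph{An overview of projection methods for incompressible flows}, Comput. Methods Appl. Mech. Engrg. 195 (2006).
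\bibitem{HVB} E. W. Hester, G. M. Vasil and K. J. Burns, \emph{Improving accuracy of volume penalised fluid-solid interactions}, J. Comput. Phys. 430 (2021).
\bibitem{KBGD} B. Kallemov, A. P. S. Bhalla, B. E. Griffith and A. Donev, \emph{An immersed boundary method for rigid bodies}, Commun. Appl. Math. Comput. Sci. 11 (2016).
\bibitem{LT} G. Legendre and T. Takahashi, \emph{Convergence of a Lagrange--Galerkin method for a fluid-rigid body system in ALE formulation}, ESAIM Math. Model. Numer. Anal. 42 (2008).
\bibitem{LMK} X. Luo, M. R. Maxey and G. E. Karniadakis, \emph{Smoothed profile method for particulate flows: error analysis and simulations}, J. Comput. Phys. 228 (2009).
\bibitem{PH} T.-W. Pan and J. He, \emph{Two-dimensional simulations of hydrodynamic spin coupling in a two-rotor corral}, arXiv:2607.01533 (2026).
\bibitem{P00} N. A. Patankar, P. Singh, D. D. Joseph, R. Glowinski and T.-W. Pan, \emph{A new formulation of the distributed Lagrange multiplier/fictitious domain method for particulate flows}, Int. J. Multiphase Flow 26 (2000).
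\bibitem{SSTT} J. San Mart\'in, J.-F. Scheid, T. Takahashi and M. Tucsnak, \emph{Convergence of the Lagrange--Galerkin method for the equations modelling the motion of a fluid-rigid system}, SIAM J. Numer. Anal. 43 (2005).
\bibitem{YS} Z. Yu and X. Shao, \emph{A direct-forcing fictitious domain method for particulate flows}, J. Comput. Phys. 227 (2007).
\end{thebibliography}
\end{document}
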